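\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ps}{\mathfrak P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}

\title{A nonconvex Positivstellensatz in a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric matrix-valued noncommutative polynomial $q$, let $\ps_q$ be the set of tuples $X$ of symmetric matrices with $q(X)\succeq0$. Helton, Klep and McCullough proved that if $q$ is monic and concave, then every matrix-valued polynomial $p$ that is positive semidefinite on $\ps_q$ has the form
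\[
p=\sum_j s_j^*s_j+\sum_j f_j^*qf_j,\qquad \deg f_j\le \tfrac12\deg p .
\]
We extend this theorem, with the same bound, to \emph{nonconvex} constraints of \emph{arbitrary degree}. It holds for the preimage of any monic linear matrix inequality under a generic polynomial map of odd degree in sufficiently many variables. It also holds whenever the leading form of $q$ satisfies an open condition called ampleness. In degree at least three, ampleness is necessary and sufficient for the Positivstellensatz to hold for all choices of lower order terms. Finally, we determine exactly which monic scalar quadratic constraints satisfy the Positivstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

A noncommutative polynomial that is positive semidefinite at all tuples of symmetric matrices is a sum of squares \cite{Hel,McC}. Under a constraint $q\succeq0$ there are two basic certificates. The one in \cite{HM} allows nonconvex sets, but it requires boundedness and strict positivity at operator points, and it has no degree bounds. The convex Positivstellensatz of Helton, Klep and McCullough \cite[Theorem 1.1]{HKM} has none of these drawbacks. It requires $q$ to be concave, and hence of degree at most two.

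The convex Positivstellensatz has since been extended to nonmonic pencils and left modules \cite{HKN}, to operator pencils and operator coefficients \cite{Zal,JKM}, and to rational functions \cite{Pas,Vol,JKV}. In these extensions the inequality constraint remains a linear pencil. For nonconvex inequalities, the closest results we know are those of \cite[\S4.2]{HKM}, where $p$ must pass a stronger test involving compressions, and the S-lemmas of Guo, Yan and Zhi \cite{GYZ}, where $p$ and $q$ are both homogeneous quadratics. See also \cite{IVW} for a certificate of equality of hereditary quadratic positivity domains.

We show that concavity can be replaced by a condition on the behavior of $q$ at infinity. The rest of this introduction gives the definitions, the results and some examples.

\subsection{NC polynomials and quadratic modules}
Let $x=(x_1,\dots,x_g)$ be noncommuting variables. We write $\R^{\ell\times\nu}\ax$ for the space of finite sums $f=\sum_w f_w w$ over words $w$, with $f_w\in\R^{\ell\times\nu}$, and $\R^{\ell\times\nu}\ax_d$ for those of degree at most $d$. The involution ${}^*$ transposes coefficients and reverses words. For a tuple $X\in\bbS_n^g$ of real symmetric $n\times n$ matrices, $f(X)=\sum f_w\otimes w(X)$. A \df{form} is a homogeneous polynomial. The \df{leading form} of $f$ is its homogeneous part of top degree.

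A symmetric $q\in\R^{\ell\times\ell}\ax$ is \df{monic} if $q(0)=I$, and \df{concave} if $X\mapsto q(X)$ is concave in the semidefinite order on every $\bbS_n^g$. Put
\[
\ps_q=\bigcup_n\{X\in\bbS_n^g\mid q(X)\succeq0\},
\]
and let $M^\nu_{\alpha,\beta}(q)$ be the cone of finite sums
\begin{equation}\label{eq:rep}
p=\sum_j s_j^*s_j+\sum_j f_j^*qf_j,\qquad
s_j\in\R^{1\times\nu}\ax_\alpha,\quad f_j\in\R^{\ell\times\nu}\ax_\beta .
\end{equation}
Such sums are positive semidefinite on $\ps_q$. We call $q$ \df{saturated} if, for every $\nu$, each symmetric $p\in\R^{\nu\times\nu}\ax$ that is positive semidefinite on $\ps_q$ lies in some $M^\nu_{\alpha,\beta}(q)$. We call $q$ \df{perfect} if, for every $d$, each such $p$ of degree at most $2d+1$ lies in
\[
M^\nu_{d+\lfloor D/2\rfloor,\,d}(q),\qquad\text{where } D=\deg q .
\]
For $D=1$ and $D=2$ these are the cones $M^\nu_{d,d}$ and $M^\nu_{d+1,d}$ of \cite{HKM}. Thus the convex Positivstellensatz says that monic concave polynomials are perfect.

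\subsection{Ample and indefinite forms}
Given $B\in(\R^{n\times m})^g$ and $Z\in\bbS_n^g$, define matrices of size $m+n$ by
\begin{equation}\label{eq:E}
E_j=\begin{bmatrix}0&B_j^*\\B_j&Z_j\end{bmatrix},\qquad
\Pi=\begin{bmatrix}0&0\\0&I_n\end{bmatrix}.
\end{equation}
For a form $h$ of degree $D\ge1$, evaluate $h$ at $E$ with $\Pi$ inserted between consecutive letters:
\[
\hat h(B,Z)=\sum_{w=x_{j_1}\cdots x_{j_D}}h_w\otimes E_{j_1}\Pi E_{j_2}\Pi\cdots\Pi E_{j_D}.
\]
The lower right corner of $\hat h(B,Z)$ is $h(Z)$. A symmetric matrix-valued form $h$ of degree at least two is \df{ample} if
\[
\hat h(b,Z)\succ0\quad\text{for some $n$, some $Z\in\bbS_n^g$ and some $b\in(\R^{n\times1})^g$.}
\]

A symmetric scalar form of degree at least two can be written uniquely as $h=\sum x_jh^{jl}x_l$. For $\xi\in\R^g$ let $H(\xi)$ be the symmetric $g\times g$ matrix $(h^{jl}(\xi))$. When $m=n=1$,
\begin{equation}\label{eq:scalar}
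\hat h(b,\xi)=\begin{bmatrix}b^*H(\xi)b&b^*H(\xi)\xi\\ \xi^*H(\xi)b&\xi^*H(\xi)\xi\end{bmatrix}.
\end{equation}
So $h$ is ample if, for some $\xi$, we have $h(\xi)>0$ and $H(\xi)$ has at least two positive eigenvalues.

Now let $h_1,\dots,h_k$ be symmetric scalar forms of degrees $D_i\ge2$, with matrices $H_i$. A common zero $\xi\in\R^g$ is \df{simple} if the gradients $\nabla h_i(\xi)$ are linearly independent and the vectors $H_i(\xi)\xi$ are linearly independent. Let $T_\xi\subseteq\R^g$ be the orthogonal complement of the vectors $H_i(\xi)\xi$. The tuple $(h_1,\dots,h_k)$ is \df{indefinite} if for each nonzero $c\in\R^k$ there are a simple zero $\xi$ and a vector $b\in T_\xi$ with
\[
\sum_i c_i\,b^*H_i(\xi)b>0 .
\]
The empty tuple is indefinite.

\subsection{The Positivstellensatz}
In part (1) below the variables are split into two groups, $x=(x',x'')$, either of which may be empty.

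\begin{thm}[Nonconvex Positivstellensatz]\label{thm:main}
A symmetric $q\in\R^{\ell\times\ell}\ax$ is perfect in each of the following cases.
\begin{enumerate}[\rm(1)]
\item We have
\[
q=q_0(x')+\sum_{i=1}^kA_i\,r_i(x',x''),
\]
where $q_0$ is monic and concave, $A_i\in\bbS_\ell$, and the $r_i$ are symmetric scalar polynomials whose leading forms restrict to an indefinite tuple at $x'=0$.
\item The leading form of $q$ is ample.
\end{enumerate}
In case {\rm(2)}, no summand in \eqref{eq:rep} has degree greater than $\deg p$.
\end{thm}

\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

The convex Positivstellensatz is the case $k=0$ of (1). In (2), $q$ need not be monic. The hypothesis in (2) is the best possible condition on the leading form, in the following sense.

\begin{thm}\label{thm:converse}
For a nonzero symmetric matrix-valued form $h$ of degree $D\ge2$, the following are equivalent.
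\begin{enumerate}[\rm(a)]
\item $h$ is ample.
\item Every symmetric $q$ whose leading form is a direct sum of copies of $h$ is saturated.
\end{enumerate}
If $D\ge3$, they are also equivalent to each of the following.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item Every symmetric $q$ with leading form $h$ is saturated.
\item The polynomial $h-(x_1^2+\dots+x_g^2)I$ is saturated.
\end{enumerate}
\end{thm}

Indefinite tuples are plentiful, and this gives the next result.

\begin{cor}\label{cor:generic}
Let $r_1,\dots,r_k$ be symmetric scalar polynomials of degrees $D_1,\dots,D_k$. In each of the following cases, $L(r_1,\dots,r_k)$ is perfect for every symmetric monic linear pencil $L$ in $k$ variables.
\begin{enumerate}[\rm(1)]
\item All $D_i\ge3$ are odd, $g>k$, $\binom{g-k}2\ge k$, and the tuple of leading forms lies outside a proper algebraic subset depending only on $g$ and the $D_i$.
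\item All $D_i=2$, and every nontrivial linear combination of the leading forms has at least $k+1$ positive eigenvalues.
\end{enumerate}
In particular, a generic symmetric scalar polynomial of odd degree in at least three variables is perfect.
\end{cor}

For one scalar quadratic constraint, the concavity hypothesis of \cite{HKM} can be dropped except for a single family.

\begin{thm}[Free S-lemma]\label{thm:S}
Let $q=1+2\sum a_jx_j+\sum Q_{jl}x_jx_l$, where $a\in\R^g$ and $Q\in\bbS_g$. Then $q$ is perfect unless all three of the following hold:
\begin{enumerate}[\rm(i)]
\item $Q$ has exactly one positive eigenvalue;
\item $Q$ has a negative eigenvalue;
\item $a$ lies in the range of $Q$.
\end{enumerate}
If all three hold, then $q$ is not even saturated.
\end{thm}

\begin{rem}
Apart from the case $k=0$, the sets in Theorem \ref{thm:main} are unbounded, so we obtain nothing new for bounded sets. Theorem \ref{thm:converse} classifies leading forms. We classify individual constraints only in Theorem \ref{thm:S}. We do not treat operator coefficients or rational functions.
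\end{rem}

\begin{ex}
Suppose the leading form of $q$ becomes $(x_1^D+x_2^D)I_\ell$, with $D\ge2$, when $x_3=\dots=x_g=0$. It is ample: take $Z=e_1+e_2$ and $b=e_1-e_2$. So $q$ is perfect, whatever its other terms are. For $g\ge2$, a direct sum of positive definite quadratic forms is also ample: take $Z=e_1$ and $b=e_2$. Hence the Positivstellensatz holds on the common exterior of finitely many ellipsoids.
\end{ex}

\begin{ex}
Let $r=x_1^2+x_2^2-x_3^2-x_4^2$. Corollary \ref{cor:generic} applies to $q=(1-r)\oplus(1+r)$, which defines the set $\|r(X)\|\le1$. This $q$ is not concave, and its leading form is not ample.
\end{ex}

\subsection{Guide to the rest of the paper}
Section \ref{sec:red} uses the separation argument of \cite{HKM} to produce, for a polynomial $p$ with no certificate, a tuple at which $p$ is not positive semidefinite and a \emph{compression} of $q$ is positive definite. For concave $q$ one finishes by compressing the tuple. The new step, in Section \ref{sec:proof}, couples the compressed tuple to a block that tends to infinity. This restores the constraint while barely changing the relevant value of $p$. Theorem \ref{thm:converse} is proved in Section \ref{sec:converse}. Section \ref{sec:app} proves Corollary \ref{cor:generic} and Theorem \ref{thm:S}, and answers a question from \cite{GYZ}.

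\section{Reductions and preliminaries}\label{sec:red}

\subsection{Faithful evaluations}

\begin{lem}\label{lem:faithful}
Suppose $q$ is positive definite at some tuple. For each $\alpha$ there is a tuple $\hat X$ with $q(\hat X)\succ0$ at which no nonzero polynomial of degree at most $\alpha$ vanishes.
\end{lem}

\begin{proof}
It is enough to consider scalar polynomials. Among the tuples with $q(\hat X)\succ0$, choose one for which the kernel of evaluation on $\R\ax_\alpha$ has least dimension. Suppose $f\ne0$ is in this kernel. For all large $n$, $f$ is not identically zero on $\bbS_n^g$. If $n$ is also a multiple of the size of $\hat X$, the open set $\{q\succ0\}\subseteq\bbS_n^g$ is nonempty, so it contains a point $X$ with $f(X)\ne0$. Then $\hat X\oplus X$ has a smaller kernel, a contradiction.
\end{proof}

The next lemma is a free version of a standard stability argument, cf.~\cite{PS}.

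\begin{lem}\label{lem:stable}
Suppose the leading form $h$ of $q$ is positive definite at some tuple. In any representation \eqref{eq:rep}, the nonzero $s_j$ and $f_j$ satisfy
\[
2\deg s_j\le\deg p,\qquad 2\deg f_j+\deg q\le\deg p .
\]
\end{lem}

\begin{proof}
Let $e$ be the largest of the numbers $2\deg s_j$ and $2\deg f_j+\deg q$. The part of $p$ of degree $e$ is a nonempty sum of terms $s^*s$ and $f^*hf$ with $s,f\ne0$. Each term has positive trace at the tuple given by Lemma \ref{lem:faithful} for $h$ and $\alpha=e$. Hence $\deg p=e$.
\end{proof}

\subsection{From separation to compressions}
Let $W$ be a tuple of symmetric operators on a finite-dimensional real Hilbert space $\cK$. Let $\gamma=(\gamma_1,\dots,\gamma_\nu)\in\R^\nu\otimes\cK$, and fix $d$. Put
\begin{equation}\label{eq:H}
\cH_j=\operatorname{span}\{w(W)\gamma_a\mid |w|\le j,\ 1\le a\le\nu\},\qquad \cH=\cH_d .
\end{equation}
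For an $\ell\times\ell$ polynomial $f$, let $f_\cH$ be the compression of $f(W)$ to $\R^\ell\otimes\cH$.

We use the truncated GNS construction \cite[Proposition 2.5]{HKM} in the following form. Suppose a linear functional $\lambda$ on $\R^{\nu\times\nu}\ax_{2\alpha}$ satisfies $\lambda(f^*)=\lambda(f)$ and is positive on nonzero sums of squares. Then there are $W,\gamma$ as above with
\begin{equation}\label{eq:gns}
\lambda(f)=\langle f(W)\gamma,\gamma\rangle\qquad\text{whenever }\deg f\le2\alpha-1 .
\end{equation}
The proof of the next proposition follows \cite[\S3 and \S4.2]{HKM}.

\begin{prop}\label{prop:sep}
Suppose $q$ has degree $D$ and is positive definite at some tuple. If a symmetric $p\in\R^{\nu\times\nu}\ax_{2d+1}$ is not in $M^\nu_{d+\lfloor D/2\rfloor,d}(q)$, then there are $W,\gamma$ with
\[
q_\cH\succ0\qquad\text{and}\qquad\langle p(W)\gamma,\gamma\rangle<0 .
\]
\end{prop}

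\begin{proof}
Let $\alpha=d+D+1$ and $M=M^\nu_{\alpha,d}(q)$. If $p$ were in $M$, the term $\sum s_j^*s_j$ in \eqref{eq:rep} would have degree at most $2d+\max\{1,D\}$. Leading terms of squares do not cancel, so we would have $\deg s_j\le d+\lfloor D/2\rfloor$. Thus $p\notin M$.

Take $\hat X$ from Lemma \ref{lem:faithful} and set $\hat\lambda(f)=\operatorname{tr}f(\hat X)$. The cone $M$ is generated by the compact set of all $s^*s$ and $f^*qf$ with $s$ and $f$ in the unit spheres of their coefficient spaces. Since $\hat\lambda>0$ on this set, its convex hull is a compact set that misses $0$. Therefore $M$ is closed.

Choose a functional on the symmetric polynomials of degree at most $2\alpha$ that is nonnegative on $M$ and negative at $p$. Extend it by zero on skew-symmetric polynomials and add a small positive multiple of $\hat\lambda$. The resulting $\lambda$ is negative at $p$ and positive on all the generators above. Take $W,\gamma$ as in \eqref{eq:gns}. Then $\langle p(W)\gamma,\gamma\rangle<0$. Every nonzero $u\in\R^\ell\otimes\cH$ equals $f(W)\gamma$ for a nonzero $f\in\R^{\ell\times\nu}\ax_d$, and so $\langle q(W)u,u\rangle=\lambda(f^*qf)>0$.
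\end{proof}

\subsection{Regular zeros}
A zero of a smooth map is \df{regular} if the derivative there is surjective. Regular zeros persist: if polynomial maps $F_t$ of bounded degree converge coefficientwise to $F$ as $t\to\infty$, and $z$ is a regular zero of $F$, then for large $t$ the maps $F_t$ have zeros $z_t\to z$. This is the implicit function theorem, with the coefficients as parameters.

\begin{lem}\label{lem:regular}
Let $(h_1,\dots,h_k)$ be indefinite, with $k\ge1$. For every $m$ there is an $n$ such that the map
\[
(\R^{n\times m})^g\times\bbS_n^g\to\bbS_{m+n}^k,\qquad (B,Z)\mapsto\big(\hat h_i(B,Z)\big)_{i=1}^k
\]
has a regular zero.
\end{lem}

\begin{proof}
The vectors $(b^*H_i(\xi)b)_i$, with $\xi$ a simple zero and $b\in T_\xi$, do not all lie in a closed half-space through $0$. So there are finitely many pairs $(\xi^a,b^a)$, $1\le a\le N$, whose vectors $v^a$ generate $\R^k$ as a convex cone. This property survives small perturbations of the $v^a$.

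For $\xi,\eta\in\R^g$ define a $k\times g$ matrix by the sum over words
\[
\Phi(\xi,\eta)_{ij}=\sum_{u,w}(h_i)_{ux_jw}\,u(\xi)\,w(\eta).
\]
The rows of $\Phi(\xi,\xi)$ are the gradients $\nabla h_i(\xi)$, and those of $\Phi(\xi,0)$ are the vectors $\xi^*H_i(\xi)$. Both matrices have rank $k$ at a simple zero. Hence, for $a<a'$, the matrix $\Phi(t_a\xi^a,t_{a'}\xi^{a'})$ has rank $k$ for $(t_a,t_{a'})$ in a nonempty Zariski open set. Multiplying a simple zero by a nonzero scalar gives a simple zero with the same $T_\xi$. After multiplying the $\xi^a$ by generic scalars near $1$, we may therefore assume
\begin{equation}\label{eq:rank}
\operatorname{rank}\Phi(\xi^a,\xi^{a'})=k\qquad\text{for all }a\le a' .
\end{equation}
Since $-\sum v^a$ is a nonnegative combination of the $v^a$, we may also rescale the $b^a$ by positive numbers so that $\sum v^a=0$.

Let $n=Nm$ and $Z_j=\bigoplus_a\xi_j^aI_m$. Write $B_j$ as a column of $m\times m$ blocks $B_j^a$. The upper left block of $\hat h_i(B,Z)$ and its $a$-th lower left block are, respectively,
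\[
\sum_a\sum_{j,l}H_i(\xi^a)_{jl}\,(B_j^a)^*B_l^a
\qquad\text{and}\qquad
\sum_j\Phi(\xi^a,0)_{ij}\,B_j^a .
\]
The lower right block is $h_i(Z)=0$. For $B_j^a=b_j^aI_m$ all these blocks vanish. We check surjectivity of the derivative at this point in three steps.

A variation $\dot Z$ changes the $(a,a')$ block of $h_i(Z)$ by $\sum_j\Phi(\xi^a,\xi^{a'})_{ij}\dot Z_j^{aa'}$. By \eqref{eq:rank}, this produces arbitrary symmetric lower right blocks.

A variation $\dot B$ leaves the lower right blocks fixed. It produces arbitrary lower left blocks, because each $\Phi(\xi^a,0)$ has rank $k$.

Finally, the variation $\dot B_j^a=b_j^aS_a$, with $S_a\in\bbS_m$, changes only the upper left blocks, by $(2\sum_av_i^aS_a)_i$. This is arbitrary because the $v^a$ span $\R^k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We must turn the tuple $W$ of Proposition \ref{prop:sep} into a point of $\ps_q$. Completions of truncated GNS operators have been used before to enforce isometry relations \cite{HMP} and invertibility \cite{Vol,JKV}. Here the completion is asymptotic, and the leading forms govern it.

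\subsection{Dilation to infinity}\label{subsec:dil}
Fix $W,\gamma,d$ and the spaces \eqref{eq:H}. Let
\[
\cL_0=\cH_0,\qquad \cL_j=\cH_j\ominus\cH_{j-1}\quad(1\le j\le d),\qquad \cL_{d+1}=\cK\ominus\cH .
\]
Each $W_i$ is symmetric and maps $\cH_j$ into $\cH_{j+1}$, so it is block tridiagonal with respect to these layers. So is its compression $X_i$ to $\cH$. Identify $\cH$ with $\R^m$ and fix a number $\theta$ with
\[
\frac{2d+1}{2d+2}<\theta<1 .
\]
For $t\ge1$, let $G$ be the operator on $\cH\oplus\R^n$ that equals $t^{-\theta(d+1-j)}I$ on $\cL_j$ for $0\le j\le d$, and equals $I$ on $\R^n$. Given $B$ and $Z$, with $E_j$ as in \eqref{eq:E}, define a tuple $Y=Y(t,B,Z)$ of symmetric matrices by
\[
Y_j=(X_j\oplus0)+t\,GE_jG .
\]
We also write $G$ for $I\otimes G$.

\begin{lem}\label{lem:dil}
Let $f$ be a square matrix-valued polynomial of degree at most $D$, where $D\ge1$, and let $h$ be its homogeneous part of degree $D$. Then
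\[
F_t(B,Z)=t^{-D}\,G^{-1}\big(f(Y)-(f_\cH\oplus0)\big)G^{-1}
\]
is a polynomial map of degree at most $D$ in $(B,Z)$. It converges coefficientwise to $\hat h(B,Z)$ as $t\to\infty$.
\end{lem}

\begin{proof}
The degree bound is clear, so it suffices to prove pointwise convergence. By linearity we may take $f=w$ to be a word with $|w|\le D$. Write $X^0=X\oplus0$.

First compare $w(X^0)=w(X)\oplus w(0)I_n$ with $w_\cH\oplus0$. The $(i,j)$ block of $w_\cH-w(X)$ is a sum over paths of length $|w|$ from layer $j$ to layer $i$ that visit layer $d+1$. By tridiagonality it vanishes unless $(d+1-i)+(d+1-j)\le D$. Therefore
\[
t^{-D}G^{-1}\big(w(X^0)-(w_\cH\oplus0)\big)G^{-1}=O(t^{-(1-\theta)D}).
\]

Next expand $w(Y)-w(X^0)$. There is one term for each factorization $w=u_0x_{j_1}u_1\cdots x_{j_c}u_c$ with $c\ge1$, where the displayed letters are those replaced by $tGE_jG$. The corresponding contribution to $F_t$ is
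\[
t^{c-D}\,[G^{-1}u_0(X^0)G]\,E_{j_1}\,[Gu_1(X^0)G]\,E_{j_2}\cdots E_{j_c}\,[Gu_c(X^0)G^{-1}].
\]
We have $\|G\|\le1$, and tridiagonality gives $G^{\mp1}X_j^0G^{\pm1}=O(t^\theta)$. So the contribution is
\[
O\big(t^{c-D+\theta(|u_0|+|u_c|)}\big)=O\big(t^{-(1-\theta)(D-c)}\big).
\]
It tends to zero unless $c=D$. In that case $|w|=D$ and all the $u_i$ are empty, and the contribution is $E_{j_1}G^2E_{j_2}\cdots G^2E_{j_D}$. Since $G^2\to\Pi$, this converges to $\hat w(B,Z)$.
\end{proof}

\begin{lem}\label{lem:moments}
If $\deg p\le2d+1$ and $(B_t,Z_t)$ stays bounded, then $Y=Y(t,B_t,Z_t)$ satisfies
\[
\langle p(Y)\gamma,\gamma\rangle\to\langle p(W)\gamma,\gamma\rangle\qquad\text{as }t\to\infty .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dil} to $p$ with $D=2d+1$. Since $G\gamma=t^{-\theta(d+1)}\gamma$, the difference of the two sides is
\[
t^{2d+1-\theta(2d+2)}\,\langle F_t(B_t,Z_t)\gamma,\gamma\rangle .
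\]
The inner product is bounded and the exponent is negative.
\end{proof}

\subsection{Ample leading forms}
We prove (2). Let $h$ be the leading form of $q$, and suppose $\hat h(b,Z)\succ0$. Then $h(Z)\succ0$, so $q(tZ)\succ0$ for large $t$.

Let $p$ be symmetric of degree at most $2d+1$, and suppose $p\notin M^\nu_{d+\lfloor D/2\rfloor,d}(q)$. Take $W,\gamma$ from Proposition \ref{prop:sep}. Up to a permutation of coordinates,
\[
\hat h(b\otimes I_m,Z\otimes I_m)=\hat h(b,Z)\otimes I_m\succ0 .
\]
Let $Y=Y(t,b\otimes I_m,Z\otimes I_m)$. For large $t$, Lemma \ref{lem:dil} gives $q(Y)\succ q_\cH\oplus0\succeq0$, and Lemma \ref{lem:moments} gives $\langle p(Y)\gamma,\gamma\rangle<0$. So $p$ is not positive semidefinite on $\ps_q$. Hence $q$ is perfect. The last assertion of the theorem is Lemma \ref{lem:stable}.

\subsection{Indefinite leading forms}
We prove (1). Assume $k\ge1$. For $k=0$ the same argument works with $n=0$ and $Y=X$, and is the proof in \cite{HKM}. Let $h_i$ be the leading form of $r_i$ and let $D_i$ be its degree.

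The maps $\eta\mapsto(t^{-D_i}r_i(0,t\eta))_i$ on scalar points converge to $\eta\mapsto(h_i(0,\eta))_i$, which has a regular zero. So the $r_i$ have a common scalar zero with $x'=0$, and $q=I$ there. Thus Proposition \ref{prop:sep} applies. Suppose again that $p\notin M^\nu_{d+\lfloor D/2\rfloor,d}(q)$, and take $W,\gamma$ from that proposition.

Consider only pairs $(B,Z)$ whose components in the variables $x'$ are zero. By Lemma \ref{lem:regular}, for a suitable $n$ the map $(\hat h_i)_i$ has a regular zero on this space of pairs. Apply Lemma \ref{lem:dil} to each $r_i$ with $D=D_i$. Since regular zeros persist, for large $t$ there are bounded pairs $(B_t,Z_t)$ such that $Y=Y(t,B_t,Z_t)$ satisfies
\begin{equation}\label{eq:exact}
r_i(Y)=(r_i)_\cH\oplus0\qquad(1\le i\le k).
\end{equation}

In the variables $x'$ we have $Y'=X'\oplus0$, so $q_0(Y')=q_0(X')\oplus I$. Let $U=I_\cH\oplus(-I)$ on $\cK$. The tuple $\frac12(W'+UW'U)$ is block diagonal, with first block $X'$. Applying concavity at this midpoint and compressing to $\R^\ell\otimes\cH$ gives $q_0(X')\succeq(q_0)_\cH$. Together with \eqref{eq:exact}, this yields
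\[
q(Y)\succeq q_\cH\oplus I\succ0 .
\]
By Lemma \ref{lem:moments}, $\langle p(Y)\gamma,\gamma\rangle<0$ for large $t$. So $p$ is not positive semidefinite on $\ps_q$, and $q$ is perfect.\qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

A direct sum of copies of an ample form is ample. So (a) implies (b) by Theorem \ref{thm:main}. Clearly (b) implies (c), and (c) implies (d) when $D\ge3$.

Suppose now that $h$ is not ample. Let $\sigma=\sum x_j^2$, $\kappa=\sum_w\|h_w\|$ and $\delta=1/(3\kappa)$. Put
\[
q=h-\sigma I_\ell\quad\text{if }D\ge3,\qquad\qquad
q=\bigoplus_{j=1}^g\begin{bmatrix}h&x_jI_\ell\\x_jI_\ell&h+\delta I_\ell\end{bmatrix}\quad\text{if }D=2 .
\]
It suffices to prove that $q$ is not saturated.

\subsection{The origin is isolated}
Let $S=\sum_{1\le|w|\le D}w^*w$.

\begin{lem}\label{lem:gap}
There is an $\eps>0$ such that $S(X)\succeq\eps^2I$ for all $X\in\ps_q$ with $\sigma(X)\succ0$.
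\end{lem}

\begin{proof}
Take $0<\eps\le1$ with $2^D\kappa\eps\le1$. If the conclusion fails for $X$, there is a unit vector $v$ with $\|w(X)v\|\le\eps$ for $1\le|w|\le D$. Put $P=vv^*$ and $\Pi=I-P$. Let $b_j=\Pi X_jv$, and let $Z_j$ be the compression of $X_j$ to $v^\perp$. Since $D\ge2$,
\[
\hat h(b,Z)=\sum_{w=x_{j_1}\cdots x_{j_D}}h_w\otimes X_{j_1}\Pi X_{j_2}\cdots\Pi X_{j_D}.
\]
We show that this matrix is positive definite, which contradicts the assumption on $h$.

Let $D\ge3$. On expanding $\Pi=I-P$, the difference
\[
\Pi X_{j_2}\Pi\cdots X_{j_{D-1}}\Pi-X_{j_2}\cdots X_{j_{D-1}}
\]
becomes a sum of fewer than $2^{D-1}$ terms $\pm u_0(X)Pu_1(X)\cdots Pu_c(X)$ with $c\ge1$. In each term some word $u_i$ is nonempty, so each term has norm at most $\eps$. Since $h(X)\succeq I\otimes\sigma(X)$, it follows that
\[
\hat h(b,Z)\succeq h(X)-2^{D-1}\kappa\eps\,I\otimes\sigma(X)\succeq\tfrac12\,I\otimes\sigma(X)\succ0 .
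\]

Let $D=2$. Since $q(X)\succeq0$, we have $h(X)\succeq0$, and every vector in the kernel of $h(X)$ is killed by all $I\otimes X_j$. Thus $h(X)\succ0$. For a unit vector $e\in\R^\ell$ and any $u$, the Cauchy--Schwarz inequality for $q(X)$ gives
\[
|\langle(I\otimes X_j)u,e\otimes v\rangle|^2\le(\delta+\kappa\eps^2)\,\langle h(X)u,u\rangle .
\]
The same bound therefore holds for $\|u_j\|^2$, where $u_j=(I\otimes v^*X_j)u\in\R^\ell$. Consequently
\[
\big\langle\big(h(X)-\hat h(b,Z)\big)u,u\big\rangle=\sum_{i,j}\langle h_{x_ix_j}u_j,u_i\rangle
\le\kappa(\delta+\kappa\eps^2)\,\langle h(X)u,u\rangle .
\]
As $\kappa(\delta+\kappa\eps^2)\le\frac13+\frac1{16}$, we obtain $\hat h(b,Z)\succeq\frac12h(X)\succ0$.
\end{proof}

\subsection{A positive polynomial with no certificate}
Consider
\[
p=2\eps x_1+x_1^2+S=(x_1+\eps)^2+(S-\eps^2).
\]
Every $X\in\ps_q$ is the direct sum of a zero tuple, acting on $\bigcap\ker X_j$, and a tuple in $\ps_q$ with $\sigma\succ0$. Either summand may be absent. The polynomial $p$ vanishes on the first summand and is positive semidefinite on the second by Lemma \ref{lem:gap}. So $p\succeq0$ on $\ps_q$.

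Suppose $p$ has a representation \eqref{eq:rep}. Since $p(0)=0$ and $q(0)\succeq0$, we have $s_j(0)=0$ and $q(0)f_j(0)=0$ for all $j$. By the shape of $q$, no summand of \eqref{eq:rep} then has a linear term. But $p$ has the linear term $2\eps x_1$. So $q$ is not saturated.\qed

\begin{rem}
If $h(\xi)\succ0$ for some $\xi\in\R^g$, then $q(x+t\xi)$ is positive definite at $0$ for large $t$. It has the same leading form as $q$ and is not saturated. In this case the failure persists for constraints that are monic up to a constant congruence.
\end{rem}

\section{Applications}\label{sec:app}

We first verify indefiniteness for the two families in Corollary \ref{cor:generic}. We then turn to quadratic constraints.

\subsection{Preimages of LMI domains}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
By Theorem \ref{thm:main}(1) with $q_0=I$, it suffices to show that the tuple $h=(h_1,\dots,h_k)$ of leading forms is indefinite.

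(1) Call a common zero $\xi$ \emph{good} if it is simple and the restrictions of the quadratic forms $H_i(\xi)$ to $T_\xi$ are linearly independent. Since the degrees are odd, $-\xi$ is then also a simple zero, with $T_{-\xi}=T_\xi$ and $H_i(-\xi)=-H_i(\xi)$. So a tuple with a good zero is indefinite.

Let $\cF$ be the vector space of tuples of symmetric forms of the given degrees. For $\xi$ on the unit sphere $S^{g-1}$, the subspace $\cF_\xi=\{h\mid h(\xi)=0\}$ has codimension $k$. The tuples for which $\xi$ is good form a Zariski open subset of $\cF_\xi$. To see that it is nonempty, rotate so that $\xi=e_1$ and name the variables $x_1,y_1,\dots,y_k,z_1,\dots,z_{g-k-1}$. Since $\binom{g-k}2\ge k$, there are linearly independent $C_1,\dots,C_k\in\bbS_{g-k-1}$. Then $e_1$ is a good zero of
\[
h_i=x_1^{D_i-1}y_i+y_ix_1^{D_i-1}+\sum_{a,b}(C_i)_{ab}\,z_ax_1^{D_i-2}z_b .
\]

Hence the pairs $(h,\xi)\in\cF\times S^{g-1}$ with $\xi$ a zero that is not good form a semialgebraic set of dimension less than $\dim\cF+g-1-k$. So for $h$ outside a semialgebraic set of positive codimension, the zeros of $h$ on $S^{g-1}$ that are not good form a set of dimension less than $g-1-k$.

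The map $(h,\xi)\mapsto h(\xi)$ is a submersion. By Sard's theorem, $0$ is a regular value of $h\colon S^{g-1}\to\R^k$ for $h$ outside another semialgebraic set of positive codimension. This map is odd and $g>k$, so it has a zero by the Borsuk--Ulam theorem. Thus, for $h$ outside both exceptional sets, its zero set is a nonempty manifold of dimension $g-1-k$, and must contain a good zero. The Zariski closure of the union of the exceptional sets is a proper algebraic subset of $\cF$.

(2) We use \cite[Lemma 20.8]{AS}: a homogeneous quadratic map to $\R^k$ has a regular zero if every nontrivial linear combination of its components has at least $k$ negative eigenvalues. This applies to $h$. The matrices $H_i$ are constant and $\nabla h_i(\xi)=2H_i\xi$, so a regular zero $\xi$ is simple. The space $T_\xi$ has codimension $k$. For $c\ne0$ the matrix $\sum c_iH_i$ has at least $k+1$ positive eigenvalues, so its quadratic form is positive somewhere on $T_\xi$.

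For the last assertion, apply (1) with $k=1$, $L(y)=1+y$ and $r_1=q-1$. A scalar polynomial of degree one is monic after a translation, and so is perfect as well.
\end{proof}

\subsection{One quadratic inequality}

\begin{proof}[Proof of Theorem \ref{thm:S}]
If $Q\preceq0$, then $q$ is concave. If $Q$ has at least two positive eigenvalues, the leading form is ample by \eqref{eq:scalar}. Theorem \ref{thm:main} covers both cases, so assume (i).

To prove that $q$ is perfect, it suffices to take $W,\gamma$ from Proposition \ref{prop:sep} and find $Y\in\ps_q$ on $\cK$ with $Y_j|_\cH=W_j|_\cH$ for all $j$. Indeed, then $w(Y)\gamma_a=w(W)\gamma_a$ for $|w|\le d+1$, and hence $\langle p(Y)\gamma,\gamma\rangle=\langle p(W)\gamma,\gamma\rangle<0$.

Suppose (iii) fails. Choose $\eta\in\ker Q$ with $2a^*\eta=1$, and let $P$ be the projection onto $\cH^\perp$. For $Y_j=W_j+t\eta_jP$ we have $q(Y)=q(W)+tP$. Since $q_\cH\succ0$, this is positive definite for large $t$.

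Suppose (iii) holds. Perfection and saturation are unaffected by invertible affine changes of variables and by positive scalar factors. So we may assume
\[
q=c+y^2-z_1^2-\dots-z_\mu^2,\qquad c<1,
\]
where $y,z_1,\dots,z_\mu$ are among the variables and $\mu$ is the number of negative eigenvalues of $Q$.

Let $\mu=0$. If $c\ge0$, take $Y=W$. Otherwise normalize $c=-1$ and let $W_1$ be the operator assigned to $y$. Since $q_\cH\succ0$, the map $W_1u\mapsto u$, for $u\in\cH$, is a well-defined symmetric operator from $W_1\cH$ to $\cK$ of norm less than $1$. By Krein's theorem \cite{Kre}, a bounded symmetric operator defined on a subspace has a selfadjoint extension of the same norm to the whole space. Let $T$ be such an extension, which we may take to be real, and let $P$ be the projection onto $(W_1\cH)^\perp$.

If $(T+iP)u=0$, then $Pu=0$ on taking the imaginary part of $\langle(T+iP)u,u\rangle$. As $T$ is injective on $W_1\cH$, this forces $u=0$. So $\det(T+tP)$ is a nonzero polynomial in $t$, and $T+tP$ is an invertible contraction for some small real $t$. Its inverse $Y_1$ agrees with $W_1$ on $\cH$ and satisfies $Y_1^2\succeq I$. Leave the other $W_j$ unchanged. This proves that $q$ is perfect.

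Finally let $\mu\ge1$, write $z=z_1$, and consider the hermitian polynomial
\[
\pi=\begin{bmatrix}c+y^2&(1-iy)z\\ z(1+iy)&1-c+z^2\end{bmatrix}.
\]
Let $Y,Z\in\bbS_n$ be the values of $y,z$ at a point of $\ps_q$. The matrix
\[
N=\begin{bmatrix}-I&Y&0\\Y&cI&Z\\0&Z&I\end{bmatrix}
\]
is congruent to $(-I)\oplus(cI+Y^2-Z^2)\oplus I$, so it has exactly $n$ negative eigenvalues. Add $i$ times the second block column to the first, and perform the adjoint row operation. This gives the congruent matrix
\[
\begin{bmatrix}-(1-c)I&Y-icI&-iZ\\Y+icI&cI&Z\\iZ&Z&I\end{bmatrix}.
\]
Its first diagonal block accounts for all $n$ negative eigenvalues, so the Schur complement of that block is positive semidefinite. This Schur complement is $(1-c)^{-1}\pi(Y,Z)$. Thus $\pi\succeq0$ on $\ps_q$.

Write $\pi=\pi_0+i\pi_1$ with real $\pi_0,\pi_1$, and let
\[
p=\begin{bmatrix}\pi_0&-\pi_1\\ \pi_1&\pi_0\end{bmatrix}.
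\]
This real symmetric polynomial is unitarily equivalent to $\pi\oplus\bar\pi$, so $p\succeq0$ on $\ps_q$. Suppose $p$ has a representation \eqref{eq:rep}. By Lemma \ref{lem:stable} the $f_j$ are constant. Hence $\pi-Cq\succeq0$ on $\R^g$ for some complex $2\times2$ matrix $C\succeq0$. Setting the other variables to zero and passing to leading forms gives
\[
(y^2-z^2)\,C\preceq\begin{bmatrix}y\\iz\end{bmatrix}\begin{bmatrix}y&-iz\end{bmatrix}\qquad(y,z\in\R).
\]
The kernels of the right side at $(1,0)$ and $(2,1)$ span $\mathbb C^2$, so $C=0$. But $\det\pi(0,1)=-(1-c)^2<0$. This contradiction shows that $q$ is not saturated.
\end{proof}

\subsection{The homogeneous matrix S-lemma}
Let $p$ and $q$ be symmetric matrix-valued quadratic forms, with $q$ positive definite at some tuple. Guo, Yan and Zhi characterized the existence of a certificate \eqref{eq:rep} with constant $f_j$ by a test involving compressions. They asked whether positivity of $p$ on $\ps_q$ is enough \cite[\S6.1]{GYZ}. By Theorem \ref{thm:main}(2) the answer is yes when $q$ is ample. In general it is no.

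\begin{ex}
Let
\[
q=(z_1^2-4y^2)\oplus\begin{bmatrix}y^2&yz_2-z_1y\\z_2y-yz_1&y^2\end{bmatrix},\qquad p=z_2^2-y^2 .
\]
Then $q\succ0$ at $(y,z_1,z_2)=(1,3,3)$. Let $(Y,Z_1,Z_2)\in\ps_q$. The second summand of $q$ shows that $\ker Y$ is invariant under $Z_1$ and $Z_2$, and clearly $p\succeq0$ on this subspace. So assume $Y$ is invertible and put $T_j=Z_jY^{-1}$. Then $T_1^*T_1\succeq4I$ and $\|T_2-T_1^*\|\le1$. As $T_1$ is a square matrix, $T_1T_1^*\succeq4I$ too. Hence $T_2^*T_2\succeq I$, which says $p\succeq0$.

On the other hand, let $e_0,e_1,e_2$ be an orthonormal basis of $\R^3$, and take
\[
Y=e_0e_1^*+e_1e_0^*,\qquad Z_1=2(e_0e_2^*+e_2e_0^*),\qquad Z_2=0 .
\]
Compressing to $e_0$ sends $q$ to $0\oplus I_2$ and $p$ to $-1$. So $p$ has no certificate with constant $f_j$, and by Lemma \ref{lem:stable} it has none at all.
\end{ex}

\end{document}
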